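\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\begin{document}

\title{On the Almkvist--Zudilin supercongruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the supercongruence modulo $p^{3r}$ for the sporadic sequence $(\delta)$, a theorem of Alinquant and Osburn. The hard part of their argument is replaced by one summation by parts. The same proof covers six other sporadic sequences.
\end{abstract}

\maketitle

\section{Introduction}

Searches for integral solutions of recurrences like those of Ap\'ery have produced 15 sequences known as sporadic. They are Zagier's $\mathbf{A}, \dotsc, \mathbf{F}$ \cite{zag}, Almkvist and Zudilin's $(\alpha)$, $(\gamma)$, $(\delta)$, $(\epsilon)$, $(\eta)$, $(\zeta)$ \cite{az} and Cooper's $s_7$, $s_{10}$, $s_{18}$ \cite{cooper}. A prediction about all of them, now a theorem, is recorded by Osburn, Sahu and Straub \cite{oss}.

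\begin{conjecture} \label{conj}
Put $\lambda = 2$ for $\mathbf{B}$, $\mathbf{C}$, $\mathbf{E}$, $\mathbf{F}$, $s_{18}$ and $\lambda = 3$ for the other ten sporadic sequences. Each such sequence $A(n)$ satisfies $A(mp^r) \equiv A(mp^{r-1}) \pmod{p^{\lambda r}}$ whenever $p \geq 5$ is prime and $m, r \geq 1$.
\end{conjecture}

Fourteen cases were settled in \cite{coster, os1, os2, oss, gor1, gor2, straub}. The last was that of the Almkvist--Zudilin numbers
\begin{equation*}
A_{\delta}(n) = \sum_{k=0}^{\lfloor n/3 \rfloor} (-1)^k 3^{n-3k} \binom{n}{3k} \binom{n+k}{n} \frac{(3k)!}{k!^3}.
\end{equation*}
Amdeberhan and Tauraso \cite{at} treated $r=1$, Straub \cite{straub} reached the modulus $p^{2r}$, and Alinquant and Osburn \cite[Theorem 1.2]{ao} obtained the full statement.

\begin{theorem} \label{main}
If $p \geq 5$ is prime and $m$, $r$ are positive integers, then
\begin{equation*}
A_{\delta}(mp^r) \equiv A_{\delta}(mp^{r-1}) \pmod{p^{3r}}.
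\end{equation*}
\end{theorem}

We give a simpler proof of Theorem \ref{main}. The only result that it quotes is the identity from which \cite{ao} and \cite{straub} also start. By Gorodetsky \cite[Proposition 3.3]{gor2}, $A_\delta(n)$ is the constant term of the $n$th power of
\begin{equation} \label{gor}
\frac{(y-z+1)(x+z+1)(x+y-1)(-x+y+z)}{xyz}.
\end{equation}

It helps to write this in terms of matrices. Let $E = (e_{ij})$ be a $d \times d$ matrix with entries in $\{0, 1, -1\}$, and let $A_E(n)$ be the coefficient of $(x_1 \cdots x_d)^n$ in $\prod_{i} (e_{i1} x_1 + \dots + e_{id} x_d)^n$. Let $U(n)$ be the set of $d \times d$ matrices $K = (k_{ij})$ of nonnegative integers such that every row and column has sum $n$, and $k_{ij} = 0$ wherever $e_{ij} = 0$. The multinomial theorem gives, with $0^0 = 1$,
\begin{equation} \label{sum}
A_E(n) = \sum_{K \in U(n)} B(K), \qquad B(K) := n!^d \prod_{i,j} \frac{e_{ij}^{k_{ij}}}{k_{ij}!}.
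\end{equation}
Making \eqref{gor} homogeneous, we see that
\begin{equation} \label{E}
A_\delta(n) = A_E(n) \quad \text{for} \quad
E = \begin{pmatrix} 0 & 1 & -1 & 1 \\ 1 & 0 & 1 & 1 \\ 1 & 1 & 0 & -1 \\ -1 & 1 & 1 & 0 \end{pmatrix}.
\end{equation}
Say that two rows of $E$ \emph{share} a column if both are nonzero in that column. Any two rows in \eqref{E} share exactly two columns, and the proof needs no other property of this matrix.

\begin{theorem} \label{general}
Let $E$ be a square matrix with entries in $\{0, 1, -1\}$ in which any two rows share at most two columns. If $p \geq 5$ is prime and $m$, $r$ are positive integers, then
\begin{equation*}
A_E(mp^r) \equiv A_E(mp^{r-1}) \pmod{p^{3r}}.
\end{equation*}
\end{theorem}

Section 2 proves three standard lemmas and deals with the terms of \eqref{sum} in which $p$ divides $K$. Section 3 proves both theorems, and Section 4 draws two further consequences.

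We close with two remarks on the relation to earlier work. First, the plan of sorting the terms by the number of rows of $K$ not divisible by $p$ comes from \cite{ao}. For the matrix \eqref{E}, Proposition \ref{divisible} is due to Straub, as is the idea of proving it by reading $B(K)$ along columns (see \cite[Proposition 2.4]{ao}). We only remove the comparison of valuations from his argument. Second, what is new is the treatment of the terms with exactly two such rows, which are the obstacle between $p^{2r}$ and $p^{3r}$. In \cite{ao} they require three explicit symmetries of the twelve indices, a decomposition of the index set according to $p$-adic valuation, three lemmas for removing base $p$ digits from binomial coefficients, and an induction on digits in the tradition of \cite{beukers, coster}. All of this is replaced by the identity \eqref{parts}.

\section{Preliminaries}

Fix a prime $p \geq 5$ and a positive multiple $n$ of $p$. From now on, divisibility and congruences refer to the ring $\Zp$ of rational numbers with denominator prime to $p$, in which every integer prime to $p$ is a unit. A dash on a sum or product restricts it to indices prime to $p$.

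\begin{lemma} \label{lines}
Let $K \in U(n)$, and let $u_1, \dotsc, u_s$ be entries of $K$ taken from $s$ different rows, or from $s$ different columns. Then $u_1 \cdots u_s B(K) \equiv 0 \pmod{n^s}$.
\end{lemma}

\begin{proof}
The number $|B(K)|$ is the product of the multinomial coefficients of the rows of $K$, and also the product of those of its columns. Now use $k_j \binom{n}{k_1, \dotsc, k_d} = n \binom{n-1}{k_1, \dotsc, k_j - 1, \dotsc, k_d}$.
\end{proof}

The next lemma is a form of Wolstenholme's congruence. It matters later that it holds for every $N$.

\begin{lemma} \label{harmonic}
For $\sigma = \pm 1$ and every integer $N \geq 1$,
\begin{equation*}
H_\sigma(N) := \sideset{}{'}\sum_{j=1}^{N} \frac{\sigma^j}{j^2} \equiv 0 \pmod{N}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q$ be the largest power of $p$ dividing $N$. If $q = 1$, then $N$ is a unit and there is nothing to prove. Otherwise, cut the range into intervals of length $q$. Each contributes $\pm H_\sigma(q)$ modulo $q$. The substitutions $j \mapsto 2j$ and $j \mapsto q-j$ give $H_1(q) \equiv \frac14 H_1(q)$ and $H_{-1}(q) \equiv -H_{-1}(q)$ modulo $q$, respectively. As $p \geq 5$, both sums vanish modulo $q$.
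\end{proof}

We also need Jacobsthal's congruence (see \cite[Theorem 2.2]{gessel}), and include the classical proof by pairing factors.

\begin{lemma} \label{jacobsthal}
If $a, b \geq 0$ are integers divisible by $p$, then
\begin{equation*}
\rho(a,b) := \binom{a+b}{a} \Big/ \binom{(a+b)/p}{a/p} \equiv 1 \pmod{ab(a+b)}.
\end{equation*}
\end{lemma}

\begin{proof}
If $ab = 0$, then $\rho = 1$. Otherwise we may assume by symmetry that $a$ divides $b$ in $\Zp$, and hence divides $t := b(a+b)$. In $\binom{a+b}{a} = \prod_{j=1}^{a} (1 + b/j)$, the factors with $p \mid j$ make up the denominator of $\rho$. So $\rho$ is the product of the other factors, and $\rho \equiv 1 \pmod p$. Multiplying the factors indexed by $j$ and $a-j$ and using Lemma \ref{harmonic}, we get
\begin{equation*}
\rho^2 = \sideset{}{'}\prod_{j=1}^{a} \left( 1 + \frac{t}{j(a-j)} \right) \equiv 1 - t H_1(a) \equiv 1 \pmod{at}.
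\end{equation*}
Since $\rho + 1$ is a unit, $\rho \equiv 1 \pmod{at}$.
\end{proof}

\begin{proposition} \label{divisible}
If $p$ divides every entry of $K \in U(n)$, then $B(K) \equiv B(K/p) \pmod{n^3}$.
\end{proposition}

\begin{proof}
For an entry $b$ of $K$, let $a$ and $c$ be the sums of the entries to its left and to its right in the same row. Then $|B(K)| = \prod \binom{a+b}{a}$, with one factor for each entry. As $p$ is odd, $B(K)$ and $B(K/p)$ have the same sign, and so
\begin{equation*}
B(K/p) = B(K) \prod \rho(a,b)^{-1}.
\end{equation*}
Now $ab(a+b) = nab - abc$, where $a$, $b$, $c$ involve disjoint sets of columns. Lemma \ref{lines} therefore gives $ab(a+b) B(K) \equiv 0 \pmod{n^3}$. By Lemma \ref{jacobsthal}, multiplication by each of the units $\rho(a,b)^{-1}$ leaves $B(K)$ unchanged modulo $n^3$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

By \eqref{E}, Theorem \ref{main} is a special case of Theorem \ref{general}.

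\begin{proof}[Proof of Theorem \ref{general}]
Put $n = mp^r$. We show that $A_E(n) \equiv A_E(n/p) \pmod{n^3}$. Call a row of $K \in U(n)$ \emph{active} if it has an entry prime to $p$.

The matrices with no active row form the set $p\,U(n/p)$. By Proposition \ref{divisible}, they contribute $A_E(n/p)$ to \eqref{sum} modulo $n^3$. No matrix has exactly one active row, because $p$ divides the column sums. If $K$ has three or more active rows, then $B(K) \equiv 0 \pmod{n^3}$ by Lemma \ref{lines}. It remains to show that the matrices with exactly two prescribed active rows, say the first and the second, contribute $0$ modulo $n^3$.

Let $K$ be such a matrix, and let $g$ be the greatest common divisor of $n$ and all entries in the other rows. Thus $p \mid g$. The column sums give $k_{1j} + k_{2j} \equiv 0 \pmod{g}$ for all $j$. If the first two rows of $E$ do not share column $j$, then one of $k_{1j}$, $k_{2j}$ is zero, and so $g$ divides both. But the first row of $K$ has at least two entries prime to $p$, since its sum is $n$. Hence there are at least two shared columns, and by hypothesis exactly two. They meet the first two rows in a $2 \times 2$ block, whose position depends only on $E$, and $g$ divides every entry of $K$ outside this block.

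Keep the outside entries fixed. The matrices of $U(n)$ with these outside entries are the matrices $K_w$ with block
\begin{equation*}
\begin{pmatrix} w & a-w \\ b-w & c+w \end{pmatrix},
\end{equation*}
where $a$, $b$, $c$ are fixed multiples of $g$ and $w$ runs over the integers that make the block nonnegative. Those with two active rows are the ones with $p \nmid w$. So it is enough to prove that the sum of $B(K_w)$ over $p \nmid w$ vanishes modulo $n^3$. Let $\sigma = \pm 1$ be the product of the four entries of $E$ in the block. Then $B(K_w) = \sigma^w T_w$, where
\begin{equation*}
T_w := \frac{C}{w! \, (a-w)! \, (b-w)! \, (c+w)!}
\end{equation*}
and $C$ does not depend on $w$. With the convention $1/k! = 0$ for $k<0$, we have $T_w = 0$ for all other integers $w$.

Since $g$ is an integer combination of $n$ and the entries below the second row, Lemma \ref{lines} gives
\begin{equation} \label{kill}
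g \, w (c+w) \, T_w \equiv g \, w (b-w) \, T_w \equiv 0 \pmod{n^3}
\end{equation}
for all $w$. Put $F_w := w(c+w) T_w$. Then $F_{w+1} = (a-w)(b-w) T_w$, and therefore
\begin{equation} \label{diff}
F_w - F_{w+1} = \bigl( b(c+w) - (a+c)(b-w) \bigr) T_w.
\end{equation}
As $g$ divides $b$ and $a+c$, it follows from \eqref{kill} and \eqref{diff} that $w(F_w - F_{w+1}) \equiv 0 \pmod{n^3}$.

Only finitely many $F_w$ are nonzero, so summation by parts yields
\begin{equation} \label{parts}
\sideset{}{'}\sum_{w \geq 1} \sigma^w \left( 1 + \frac{c}{w} \right) T_w
= \sideset{}{'}\sum_{w \geq 1} \frac{\sigma^w}{w^2} F_w
= \sum_{w \geq 1} H_\sigma(w) \, (F_w - F_{w+1}).
\end{equation}
Every term on the right vanishes modulo $n^3$, because $w$ divides $H_\sigma(w)$ by Lemma \ref{harmonic}. On the left, $w$ and $c+w$ are units and $g \mid c$, so \eqref{kill} gives $c \, T_w / w \equiv 0 \pmod{n^3}$. Hence
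\begin{equation*}
\sideset{}{'}\sum_{w} B(K_w) = \sideset{}{'}\sum_{w \geq 1} \sigma^w T_w \equiv 0 \pmod{n^3},
\end{equation*}
as required.
\end{proof}

\section{Two consequences}

Theorem \ref{general} contains seven of the ten cases of Conjecture \ref{conj} with $\lambda = 3$. The six besides $(\delta)$ were first proved in \cite{coster, oss}.

\begin{corollary}
Conjecture \ref{conj} holds for $\mathbf{A}$, $\mathbf{D}$, $(\gamma)$, $(\epsilon)$, $s_7$ and $s_{10}$.
\end{corollary}

\begin{proof}
Each sequence equals $A_E(n)$, where the rows of $E$ are the coefficients of the following linear forms:
\begin{equation*}
\begin{array}{ll}
\mathbf{A}: & x+t, \quad y+t, \quad x+y; \\
\mathbf{D}: & x+t, \quad y+t, \quad x+y+t; \\
(\gamma): & y+z, \quad x+t, \quad x+y+t, \quad x+y+z; \\
(\epsilon): & x+t, \quad y+t, \quad z+t, \quad x+y+z+t; \\
s_7: & x-t, \quad y+t, \quad x+z, \quad y-x-z+t; \\
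s_{10}: & x+y, \quad y+z, \quad z+t, \quad t+x.
\end{array}
\end{equation*}
The first five lines are homogeneous versions of constant term representations in \cite[Proposition 3.3]{gor2}. The last gives $\sum_k \binom{n}{k}^4$, which is $s_{10}$. In each line, any two forms have at most two variables in common, so Theorem \ref{general} applies.
\end{proof}

The hypothesis of Theorem \ref{general} also ignores signs, which gives the second consequence.

\begin{corollary}
The congruence of Theorem \ref{main} holds for $A_E(n)$ under every choice of signs for the twelve nonzero entries in \eqref{E}.
\end{corollary}

Taking all signs positive recovers the unsigned analogue in \cite[Theorem 4.1]{ao} for $p \geq 5$. That theorem also has supplementary statements for the primes $2$ and $3$, which we do not consider here.

\end{document}
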